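\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,amscd}

\newcommand{\Log}{\operatorname{\mathcal{L}og}}
\newcommand{\Pol}{\operatorname{\mathcal{P}ol}}
\newcommand{\Rh}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sbar}{\overline{s}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}

\title{A short proof of the cup product formula\\
for the polylogarithm on a Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Many results on special values of $L$-functions depend on extension
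classes of polylogarithmic type. Beilinson and Levin constructed such
classes on elliptic curves \cite{BL} and, in unpublished work, on curves
of higher genus. Wildeshaus constructed them on abelian schemes \cite{Wi}.
Kings related the last two constructions \cite[Theorem 3.2.1]{Ki3}: the
polylog on the Jacobian $J$ of a curve $C$ is the cup product of the polylog
on $C$ with the fundamental class of $C$.

His proof, the only one we know, computes the higher direct images of the
logarithm sheaves on $C$ and on $J$ by Poincar\'e duality, and from these
the direct images on the complements of the unit sections. The Leray
spectral sequence then turns three $\Ext$-groups into $\Hom$-groups, where
the two classes are compared.

The purpose of this note is to obtain the formula by a direct calculation.
We write the normalization of the polylog as an equation
\[
\Pol\circ\,\partial=\cl_e\circ\,\iota .
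\]
Here $\cl_e$ is the fundamental class of the unit section, $\iota$ is the
inclusion of the augmentation ideal, and $\partial$ is the connecting
morphism of a short exact sequence of sheaves. The class of the origin in
$J$ is the product of its class in $C$ with the class of $C$. So
multiplying the equation for $C$ by the class of $C$ gives the equation for
$J$, and it remains to cancel $\partial$. This is allowed because the trace
of $[l]$ acts by $l^{2g-q}$ on $H^q$ of an abelian variety of dimension
$g$. The argument needs nothing about the cohomology of the curve, of its
coverings or of the punctured schemes. It works for any pointed curve in
any abelian scheme.

What is new is this route to the formula; the ingredients are known. That
the polylog is determined by its residue goes back to \cite{BL}. This
principle also underlies the proof in \cite{Ki3}, and Huber and Kings
\cite{HK} use it to prove functoriality for group schemes. The vanishing in
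Lemma \ref{cancel} is part of a theorem found in \cite{Wi} and, with
integral coefficients, in \cite{Ki2} and \cite{Ki3}. The idea of
rigidifying classes by the traces of multiplication maps is used in
\cite{BL}, \cite{Ki1} and \cite{Fa}; see also \cite{Ca}.

The first section sets up the equation and checks that it defines the class
of \cite{Ki3}. The second shows that $\partial$ can be cancelled and, for
completeness, that the equation has a solution. The third contains the
calculation. No result of \cite{Ki3} is assumed.

\section{Definition of the polylogarithm by an equation}

We fix the coefficients, recall the logarithm sheaf and fundamental
classes, and then state the equation.

\subsection{The logarithm sheaf}

Throughout, $S$ is a connected scheme, $l$ is a prime invertible on $S$,
and $\Lambda$ is $\Z/l^r\Z$ or $\Z_l$. Put $\Lambda_n=\Lambda/l^n\Lambda$.

A \emph{sheaf} on an $S$-scheme $Y$ is a projective system $(F_n)_{n\ge1}$
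of \'etale sheaves of $\Lambda_n$-modules, and $\Lambda$ also denotes the
system $(\Lambda_n)$. A sheaf is \emph{null} if for each $n$ some transition
map $F_m\to F_n$ is zero. As usual for pro-sheaves, $\Hom$ and $\Ext$ are
taken in the bounded below derived category modulo the complexes with null
cohomology sheaves. Thus $\Ext^q_Y(\Lambda,F)$ is the continuous cohomology
of \cite{Ja}. The functors used below act level by level and preserve these
complexes, so their usual adjunctions remain valid. We write
$K\tw{c}=K(c)[2c]$ and omit twists and shifts from the names of morphisms.

A \emph{curve} is a smooth proper $S$-scheme with a section, whose
geometric fibers are connected of dimension one and genus at least one.
Let $\pi:X\to S$ be a curve or an abelian scheme, with section $e$ and
relative dimension $d$. Fix a geometric point $\sbar$ of $S$, and let $\Pi$
be the maximal pro-$l$ quotient of $\pi_1(X_{\sbar},e(\sbar))$. Put
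$\Gamma_0=\Pi$, and let $\Gamma_{n+1}$ be the closed subgroup generated by
the $l$-th powers and commutators in $\Gamma_n$. These open characteristic
subgroups form a basis of neighborhoods of $1$. The section $e$ makes
$\Pi\rtimes\pi_1(S,\sbar)$ a quotient of $\pi_1(X,e(\sbar))$
\cite[XIII, \S4]{SGA1}. Its action on $\Pi/\Gamma_n$ defines a finite
\'etale covering $p_n:X_n\to X$, and $X_n/S$ has connected geometric fibers.
For an abelian scheme, $X_n=X$ and $p_n=[l^n]$.

\begin{defn}
The \emph{logarithm sheaf} is $\Log_X=(p_{n*}\Lambda_n)_n$, with transition
maps given by reduction and trace. The traces of the $p_n$ define the
augmentation $\varepsilon:\Log_X\to\Lambda$. We put $\Rh_X=e^*\Log_X$ and
let $\iota:\I_X\to\Rh_X$ be the inclusion of the kernel of
$e^*\varepsilon$.
\end{defn}

The stalk of $\Log_X$ at $e(\sbar)$ is the system of group rings
$\Lambda_n[\Pi/\Gamma_n]$. Hence an $S$-morphism $i:C\to A$ from a curve to
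an abelian scheme which respects the sections induces a map
$\varrho:\Log_C\to i^*\Log_A$ compatible with the augmentations. We also
write $\varrho$ for the resulting maps $\Rh_C\to\Rh_A$ and $\I_C\to\I_A$,
so that $\varrho\iota=\iota\varrho$.

\subsection{Fundamental classes}

Let $i:Z\to Y$ be a closed immersion of smooth $S$-schemes, of codimension
$c$. Let $F$ be a sheaf on $Y$ with each $F_n$ locally free of finite rank
over $\Lambda_n$. The fundamental class $i_*\Lambda\to\Lambda\tw{c}$ of $Z$,
tensored with $F$, is a morphism
\[
\cl_i:i_*i^*F\longrightarrow F\tw{c}.
\]
It has the following standard properties.
\begin{itemize}
\item[(a)] It is natural in $F$.
\item[(b)] Its adjoint $i^*F\to Ri^!F\tw{c}$ is an isomorphism. This is
relative purity \cite[XVI, \S3]{SGA4}.
\item[(c)] If $k:W\to Z$ is a second such immersion, then
$\cl_{ik}=\cl_i\circ\, i_*\cl_k$, where $\cl_k$ is formed with $i^*F$.
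See \cite[\S2.3]{Ri}.
\end{itemize}
The references treat finite coefficients. This suffices: (b) can be checked
level by level and locally on $S$, and so can (c), because (b) turns it
into an equality of two endomorphisms of the sheaf $(ik)^*F$.

\subsection{The polylogarithm extension}

Let $j:U\to X$ be the complement of $e(S)$, and put $\pi_U=\pi j$. For a
sheaf $M$ on $S$ write $\pi^\flat M=j_!\pi_U^*M$. The exact sequence
\begin{equation}\label{ses}
0\to\pi^\flat M\to\pi^*M\to e_*M\to0
\end{equation}
has a connecting morphism $\partial:e_*M\to\pi^\flat M[1]$, which is natural
in $M$. Since $j_!$ is left adjoint to $j^*$, restriction to $U$ identifies
\begin{equation}\label{adj}
\Hom_X(\pi^\flat M[1],\Log_X\tw{d})=\Ext^{2d-1}_U(\pi_U^*M,\Log_X(d)).
\end{equation}

\begin{defn}\label{poldef}
The \emph{polylogarithm} $\Pol_X$ is the element of the group \eqref{adj},
for $M=\I_X$, which satisfies
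\begin{equation}\label{pol}
\Pol_X\circ\,\partial=\cl_e\circ\, e_*\iota
\qquad\text{in }\Hom_X(e_*\I_X,\Log_X\tw{d}).
\end{equation}
\end{defn}

There is exactly one such element, by Proposition \ref{exist} below.

In \cite[\S1.2]{Ki3} the polylog is normalized as follows. An element $\xi$
of \eqref{adj} has a residue
\[
\res(\xi):M\to R^{2d-1}\pi_{U*}j^*\Log_X(d)\to R^{2d}e^!\Log_X(d)\cong\Rh_X,
\]
composed of the image of $\xi$ under the edge morphism, the connecting map
of the localization sequence, and purity. The polylog is the class with
residue $\iota$. The next lemma shows that this condition is \eqref{pol}.

\begin{lemma}
One has $\xi\circ\partial=\cl_e\circ\, e_*\res(\xi)$, and this morphism
determines $\res(\xi)$.
\end{lemma}

\begin{proof}
Let $K$ be an injective resolution of $\Log_X\tw{d}$. By adjunction,
applying $\Hom(-,K)$ to \eqref{ses} gives the same sequence as applying
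$\Hom(M,-)$ to the localization sequence
\[
0\to e^!K\to\pi_*K\to\pi_{U*}j^*K\to0 .
\]
So $\partial$ is adjoint to the connecting morphism of the latter, and
$\xi\circ\partial$ is adjoint to the composite
$M\to\pi_{U*}j^*K[-1]\to e^!K\cong\Rh_X$. This is a morphism between
sheaves, so it equals the map it induces in degree zero, which is
$\res(\xi)$. By (b), the adjoint of a map $\varphi:M\to\Rh_X\cong e^!K$ is
$\cl_e\circ\, e_*\varphi$.
\end{proof}

Another sign convention for connecting morphisms replaces $\Pol_X$ by
$-\Pol_X$ for all $X$ at once. This has no effect on Theorem \ref{main}.

\section{Properties of the equation}

The proof of the main theorem needs only the first of the two results in
this section. The second justifies Definition \ref{poldef}.

\subsection{Cancellation on abelian schemes}

\begin{lemma}\label{cancel}
Let $\pi:A\to S$ be an abelian scheme of relative dimension $g$. Then
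$R^q\pi_*\Log_A$ is null for $q<2g$. Consequently, for any sheaf $M$ on $S$,
a morphism $\xi:\pi^\flat M[1]\to\Log_A\tw{g}$ is determined by
$\xi\circ\partial$.
\end{lemma}

\begin{proof}
Let $B$ be a geometric fiber of $A$. The groups
$H^q(B,\Z_l)=\bigwedge^qH^1(B,\Z_l)$ are free, and $[l]^*$ acts on them by
$l^q$ \cite[Theorem 15.1]{Mi}. As $[l]_*[l]^*=\deg[l]=l^{2g}$, the trace
$[l]_*$ acts by $l^{2g-q}$. By proper base change, the corresponding stalk
of $R^q\pi_*\Log_A$ at level $n$ is
$H^q(B,\Lambda_n)=H^q(B,\Z_l)\otimes\Lambda_n$. The transition map from
level $2n$ is reduction followed by $[l^n]_*$, so it vanishes for $q<2g$.

If $\xi\circ\partial=0$, then $\xi$ factors through $\pi^*M[1]$, by
\eqref{ses}. But
\[
\Hom_A(\pi^*M[1],\Log_A\tw{g})=\Hom_S(M[1],R\pi_*\Log_A\tw{g})=0,
\]
because $M[1]$ lies in degree $-1$ and the cohomology of
$R\pi_*\Log_A\tw{g}$ is null in negative degrees.
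\end{proof}

\subsection{Existence of the solution}

\begin{prop}\label{exist}
For every curve or abelian scheme $X$, equation \eqref{pol} has exactly one
solution.
\end{prop}

\begin{proof}
We first check, following \cite{Ki3}, that $R^q\pi_*\Log_X$ is null for
$q<2d$ also when $X$ is a curve. These sheaves are locally constant at each
level, so it is enough to show that the trace
$H^q(X_{2n,\sbar},\Lambda_n)\to H^q(X_{n,\sbar},\Lambda_n)$ is zero for
$q=0,1$. For $q=0$ it is multiplication by $[\Gamma_n:\Gamma_{2n}]$. This
index is divisible by $l^n$, since each $X_{k,\sbar}$ has positive genus and
hence $\Gamma_{k+1}\ne\Gamma_k$. For $q=1$ it is Poincar\'e dual to the
restriction $\Hom(\Gamma_n,\Lambda_n)\to\Hom(\Gamma_{2n},\Lambda_n)$. This
is zero, since a homomorphism $\Gamma_n\to\Lambda_n$ maps $\Gamma_{n+k}$
into $l^k\Lambda_n$. Uniqueness now follows as in Lemma \ref{cancel}.

The geometric fibers of $X_n/S$ are smooth, proper and connected of
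dimension $d$. So $R^q\pi_*\Log_X=0$ for $q>2d$, and $\varepsilon$ induces
an isomorphism on $R^{2d}\pi_*$. Therefore the composite
\[
R\pi_*\Log_X\tw{d}\xrightarrow{\ \varepsilon\ }R\pi_*\Lambda\tw{d}
\longrightarrow R^{2d}\pi_*\Lambda(d)
\]
is an isomorphism. By adjunction, a morphism $\pi^*\I_X\to\Log_X\tw{d}$
vanishes as soon as its composite with $\varepsilon$ does. By (a),
\[
\varepsilon\circ\cl_e\circ\, e_*\iota=\cl_e\circ\, e_*(\varepsilon\iota)=0 .
\]
Hence $\cl_e\circ\, e_*\iota$ becomes zero when composed with
$\pi^*\I_X\to e_*\I_X$. By \eqref{ses} it factors through $\partial$.
\end{proof}

\section{The polylogarithm on an abelian scheme and on a sub-curve}

In this section $A$ is an abelian scheme of relative dimension $g$, $C$ is a
curve, and $i:C\to A$ is a closed immersion over $S$ with $ie_C=e_A$.
Subscripts $C$ and $A$ distinguish the objects attached to the two schemes.

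\subsection{The cup product as a morphism}

We recall three classes on $U_A=A\smallsetminus e_A(S)$, in the notation of
\cite[\S3.2]{Ki3}.
\begin{itemize}
\item $\beta(\Pol_A)\in\Ext^{2g-1}_{U_A}(\pi_A^*\I_C,\Log_A(g))$ is the
pull-back of $\Pol_A$ along $\varrho:\I_C\to\I_A$.
\item $\gamma(\Pol_C)\in\Ext^1_{U_A}(\pi_A^*\I_C,i_*i^*\Log_A(1))$ is
obtained from $i_*\Pol_C$ by push-out along $i_*\varrho$ and pull-back along
the restriction map $\pi_A^*\I_C\to i_*\pi_C^*\I_C$.
\item $\cl(C)\otimes\Log_A(1)\in
\Ext^{2g-2}_{U_A}(i_*i^*\Log_A(1),\Log_A(g))$ is the restriction of $\cl_i$
to $U_A$.
\end{itemize}
Since $i^{-1}(U_A)=U_C$, restriction to $C$ gives a map between the
sequences \eqref{ses}:
\[
\begin{CD}
0@>>>\pi_A^\flat\I_C@>>>\pi_A^*\I_C@>>>e_{A*}\I_C@>>>0\\
@.@VVuV@VVV@|\\
0@>>>i_*\pi_C^\flat\I_C@>>>i_*\pi_C^*\I_C@>>>i_*e_{C*}\I_C@>>>0.
\end{CD}
\]
In particular
\begin{equation}\label{nat}
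u\circ\partial_A=i_*\partial_C .
\end{equation}
Define two morphisms $\pi_A^\flat\I_C[1]\to\Log_A\tw{g}$ by
\[
\xi=\cl_i\circ\, i_*(\varrho\circ\Pol_C)\circ u,
\qquad
\eta=\Pol_A\circ\,\pi_A^\flat\varrho .
\]
By construction, $\xi$ restricts on $U_A$ to the Yoneda product
$\gamma(\Pol_C)\cup(\cl(C)\otimes\Log_A(1))$, and $\eta$ restricts to
$\beta(\Pol_A)$.

\subsection{The cup product formula}

\begin{thm}\label{main}
For $\Lambda=\Z/l^r\Z$ or $\Z_l$ and any $i:C\to A$ as above,
\[
\beta(\Pol_A)=\gamma(\Pol_C)\cup(\cl(C)\otimes\Log_A(1))
\]
in $\Ext^{2g-1}_{U_A}(\pi_A^*\I_C,\Log_A(g))$.
\end{thm}

\begin{proof}
We compute:
\begin{align*}
\xi\circ\partial_A
&=\cl_i\circ\, i_*(\varrho\circ\Pol_C\circ\,\partial_C)
&&\text{by \eqref{nat}}\\
&=\cl_i\circ\, i_*(\varrho\circ\cl_{e_C}\circ\, e_{C*}\iota)
&&\text{by \eqref{pol} for $C$}\\
&=\cl_i\circ\, i_*\cl_{e_C}\circ\, e_{A*}(\varrho\iota)
&&\text{by (a)}\\
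&=\cl_{e_A}\circ\, e_{A*}(\iota\varrho)
&&\text{by (c) and $\varrho\iota=\iota\varrho$}\\
&=\Pol_A\circ\,\partial_A\circ e_{A*}\varrho
&&\text{by \eqref{pol} for $A$}\\
&=\eta\circ\partial_A
&&\text{by naturality of $\partial_A$.}
\end{align*}
Lemma \ref{cancel} gives $\xi=\eta$.
\end{proof}

\noindent\textbf{Remark.}
When $A$ is the Jacobian of $C$, this is \cite[Theorem 3.2.1]{Ki3}. For
general $A$ the morphism $\xi$ is the push-forward of $\Pol_C$, so the
theorem also contains \cite[Proposition 3.1.3]{Ki3}. The surjectivity
hypothesis in \cite[Conditions 3.1.1]{Ki3} is not needed.

\begin{thebibliography}{SGA4}

\bibitem[BL]{BL} A.~Beilinson, A.~Levin, \emph{The elliptic polylogarithm},
in: Motives, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994,
123--190.

\bibitem[Ca]{Ca} A.~Cauchi, \emph{Norm-compatible systems of cohomology
classes for $\operatorname{GU}(2,2)$}, arXiv:1711.10571.

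\bibitem[Fa]{Fa} G.~Faltings, \emph{Arithmetic Eisenstein classes on the
Siegel space: some computations}, in: Number fields and function
fields---two parallel worlds, Progr. Math. 239, Birkh\"auser, 2005.

\bibitem[HK]{HK} A.~Huber, G.~Kings, \emph{Polylogarithm for families of
commutative group schemes}, arXiv:1505.04574.

\bibitem[Ja]{Ja} U.~Jannsen, \emph{Continuous \'etale cohomology},
Math. Ann. 280 (1988), 207--245.

\bibitem[Ki1]{Ki1} G.~Kings, \emph{$K$-theory elements for the polylogarithm
of abelian schemes}, J. Reine Angew. Math. 517 (1999), 103--116.

\bibitem[Ki2]{Ki2} G.~Kings, \emph{Degeneration of polylogarithms and special
values of $L$-functions for totally real fields}, Doc. Math. 13 (2008);
arXiv:math/0510147.

\bibitem[Ki3]{Ki3} G.~Kings, \emph{A note on polylogarithms on curves and
abelian schemes}, arXiv:0711.2443.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Abelian varieties}, in: Arithmetic
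geometry (G.~Cornell, J.~H.~Silverman, eds.), Springer, 1986, 103--150.

\bibitem[Ri]{Ri} J.~Riou, \emph{Classes de Chern, morphismes de Gysin,
puret\'e absolue}, Ast\'erisque 363--364 (2014), Expos\'e XVI, 301--349.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3},
Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Wi]{Wi} J.~Wildeshaus, \emph{Realizations of polylogarithms},
Lecture Notes in Math. 1650, Springer, 1997.

\end{thebibliography}

\end{document}
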